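\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, hmargin=2.7cm, vmargin=2.3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tile}[3]{%
  \filldraw[fill=#3] ({#1},{#2}) rectangle ++(2,2);
  \filldraw[fill=#3] ({#1+4},{#2}) rectangle ++(2,2);
  \draw[thick] ({#1+1},{#2+1}) -- ++(4,0);}

\begin{document}

\title[A short proof of the full-affine-span Nivat counterexample]{A Short Proof of the Nivat Counterexample for a Window of Full Affine Span}
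\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khetan showed that some eight-cell cluster of full affine span has a tiling of $\Z^2$ with no $1$-periodic point in its orbit closure.
We prove this in under a page, using the cluster $\{0,1,4,5\}\times\{0,1\}$ and the exponent of $2$ in an integer.
The proof quotes no earlier result.

In a separate section we show that if a cluster of full affine span has $pq$ cells, with $p$ and $q$ prime, then all of its tilings are $1$-periodic.
This strengthens Khetan's prime-squared theorem and settles the six-cell case, so eight cells is the minimum.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Low complexity and periodicity}

Fix a finite alphabet $\mathcal A$, and call a map $c\colon\Z^2\to\mathcal A$ a \emph{configuration}.
We are concerned with whether a configuration that has few local patterns must repeat.

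\begin{definition}[Complexity]
For a finite set $D\subseteq\Z^2$, called a \emph{window}, let $P_c(D)$ count the distinct maps $D\to\mathcal A$ of the form $z\mapsto c(z+v)$, with $v\in\Z^2$.
We speak of \emph{low complexity} when $P_c(D)\le|D|$.
\end{definition}

\begin{definition}[Periods and orbit closure]
A vector $w$ is a \emph{period} of $c$ if $c(z+w)=c(z)$ for all $z$, and $c$ is \emph{$1$-periodic} if it has a nonzero period.
The \emph{orbit closure} $\overline{\Z^2\cdot c}$ consists of the configurations that agree, on each finite set, with some translate of $c$.
\end{definition}

Nivat \cite{nivat} conjectured that low complexity for a rectangular window implies $1$-periodicity.
For any convex window, Kari and Moutot \cite{kari_moutot} proved that low complexity yields a $1$-periodic point in the orbit closure.
For general windows there are counterexamples, going back to Cassaigne \cite{cassaigne}, in which the window lies in a coset of a proper sublattice.
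Kari and Moutot asked whether all counterexamples are of that kind.
The following condition excludes them.

\begin{definition}[Affine span]
A finite set $D\subseteq\Z^2$ has \emph{full affine span} if the differences of its elements generate $\Z^2$.
\end{definition}

\subsection{Tilings as configurations}
\label{subsection:tilings}

Khetan \cite{khetan} answered the question by means of tilings, and we keep the terminology of that paper.

\begin{definition}[Clusters and tilings]
A \emph{cluster} is a finite set $F\subseteq\Z^2$.
A set $T\subseteq\Z^2$ is an \emph{$F$-tiling}, written $F\oplus T=\Z^2$, if the \emph{tiles} $F+t$, $t\in T$, partition $\Z^2$.
The points of $T$ are its \emph{anchors}, and $F$ is \emph{exact} if it has a tiling.
\end{definition}

We identify $T$ with the configuration $1_T$, and put $\bar F=-F$.
A point $v$ lies in exactly one tile, so $v+\bar F$ contains exactly one anchor.
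The position of that anchor determines the pattern, and hence
\begin{equation}
\label{equation:low complexity}
P_{1_T}(\bar F)\le|\bar F|\qquad\text{for every $F$-tiling $T$.}
\end{equation}

\subsection{Results}

Our purpose is to give a short proof of the main theorem of \cite{khetan}.

\begin{theorem}[{\cite[Theorem~1.1]{khetan}}; proved in \S\ref{section:counterexample}]
\label{theorem:main}
Some exact cluster $F\subseteq\Z^2$ with eight cells and full affine span has a tiling $T$ such that no point of $\overline{\Z^2\cdot T}$ is $1$-periodic.
The window $\bar F$ is non-convex and has full affine span, and $1_T$ has low complexity with respect to it.
\end{theorem}

The only earlier proof we know of is Khetan's.
It interleaves three tilings by the $2\times2$ square, with Sturmian phases, and describes every point of the orbit closure.
This takes a characterization of brick tilings, facts about Sturmian subshifts, and the injectivity and equivariance of the interleaving map.
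We need none of these, for three reasons.
Our tiling has two layers that fill separate columns, so the tiling property can be read off.
We replace a supposed period by a multiple that preserves each layer, so permutations of the layers never arise.
Finally, this multiple fails to be a period of $T$ at every point of a lattice coset.
Every large patch of $T$ shows such a failure, so the limit points never have to be identified.

The ingredients have the following sources.
Crossing a vertically sliding layer with a horizontally sliding one is the mechanism of \cite{khetan}.
It appears earlier in a tiling of Greenfeld and Tao \cite[\S1.3, eq.~(2)]{greenfeld_tao_structure} by $\{0,2\}\times\{0,1\}$, a cluster without full affine span.
Our example is theirs, with a particular choice of phases and with every cell widened to a horizontal domino; the widening is what gives full affine span.
Modulo $2$, our phases form the classical period-doubling Toeplitz sequence, and $2$-adic structure is also the source of aperiodicity in \cite{greenfeld_tao_counterexample}.
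Excluding periods from an orbit closure by finding failures with bounded gaps is a standard device; see \cite{gao_jackson_seward}.

Our second result plays no part in the proof of the first.
It shows that the example is as small as possible.

\begin{theorem}[\S\ref{section:two primes}]
\label{theorem:pq}
Let $p$ and $q$ be primes, possibly equal, and let $F\subseteq\Z^2$ be a cluster of full affine span with $|F|=pq$.
Then every $F$-tiling is $1$-periodic.
\end{theorem}

For $p=q$, Khetan \cite[Theorem~1.2]{khetan} used spectral measures to find a $1$-periodic point in the orbit closure, and left the case $|F|=6$ open.
We follow the outline of that proof: find two directions with divisible sections, deduce that $F$ is a product, and study tilings by products.
In place of spectral measures we use the difference operators of Kari and Szabados \cite{kari_szabados}, which apply to the tiling itself.
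Tan and Zhang \cite{tan_zhang} treat the sizes $2q$ and $9$ in all dimensions, for the different question of whether \emph{some} tiling is fully periodic.
Their count of vanishing sums for the size $2q$ is the one we use for $pq$.

\subsection{On the use of AI}

This paper, including its proofs, was written by Claude, an AI model made by Anthropic.

\section{The Counterexample}
\label{section:counterexample}

We define the cluster, the phases and the tiling, and then prove Theorem~\ref{theorem:main}.

\subsection{The cluster \texorpdfstring{$F$}{F}}

Let
\[
F=\{0,1,4,5\}\times\{0,1\}.
\]
This set has eight cells.
It contains $(0,0)$, $(1,0)$ and $(0,1)$, so it has full affine span.
It contains $(0,0)$ and $(4,0)$ but not $(2,0)$, so it is not convex.
Both properties pass to $\bar F$.

\subsection{Dyadic phases}

Let $\nu(i)$ be the exponent of $2$ in the integer $i\neq0$, and put $\nu(0)=0$.
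If $k\ne0$ and $i\in 2k+4k\Z$, then $i$ is an odd multiple of $2k$ and $i+k$ is an odd multiple of $k$.
Thus
\begin{equation}
\label{equation:nu}
\nu(i)=\nu(k)+1\quad\text{and}\quad\nu(i+k)=\nu(k)\qquad\text{for all }i\in2k+4k\Z .
\end{equation}

\subsection{The tiling \texorpdfstring{$T$}{T} and the proof}

Let $T=V\cup H$, where (see Figure~\ref{figure:layers})
\[
V=\{(8i,\ 2j+\nu(i)):i,j\in\Z\},
\qquad
H=\{(8i+4\nu(j)+2,\ 2j):i,j\in\Z\}.
\]

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
\emph{Step 1: $T$ is an $F$-tiling.}
For fixed $i$, the tiles anchored in $V$ partition $(8i+\{0,1,4,5\})\times\Z$.
So, as $i$ varies, they partition $(4\Z+\{0,1\})\times\Z$.
For fixed $j$, the tiles anchored in $H$ partition $(4\Z+\{2,3\})\times\{2j,2j+1\}$.
So, as $j$ varies, they partition the remaining set $(4\Z+\{2,3\})\times\Z$.
Hence $F$ is exact, and $1_T$ has low complexity by \eqref{equation:low complexity}.

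\smallskip\noindent
\emph{Step 2: for each $(m,n)\ne(0,0)$ there are a multiple $w$ of $(m,n)$ and a coset $C$ of a finite-index subgroup of $\Z^2$ such that $C\subseteq T$ and $(C+w)\cap T=\varnothing$.}

If $m\neq0$, take $w=(8m,8n)$ and
\[
C=\{(8i,\ 2j+\nu(m)+1): i\in2m+4m\Z,\ j\in\Z\}.
\]
Then $C\subseteq V$ by \eqref{equation:nu}.
A point of $C+w$ lies in a column $8(i+m)$, at a height congruent to $\nu(m)+1$ modulo $2$.
The anchors in that column belong to $V$, and their heights are congruent to $\nu(i+m)=\nu(m)$.

If $m=0$, take $w=(0,2n)$ and
\[
C=\{(8i+4\nu(n)+6,\ 2j): i\in\Z,\ j\in2n+4n\Z\}.
\]
Then $C\subseteq H$ by \eqref{equation:nu}.
A point of $C+w$ lies in a row $2(j+n)$, with first coordinate congruent to $4\nu(n)+6$ modulo $8$.
The anchors in that row have first coordinate congruent to $0$ or to $4\nu(j+n)+2=4\nu(n)+2$.

In both cases $C+w$ contains no anchor.

\smallskip\noindent
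\emph{Step 3: no $U\in\overline{\Z^2\cdot T}$ has a period $(m,n)\ne(0,0)$.}
Take $w$ and $C$ from Step~2, and a square $K$ so large that every translate of $C$ meets it.
On the finite set $K\cup(K+w)$, the configuration $U$ agrees with some translate $T+v$.
Choose $z\in K\cap(C+v)$.
Then $z\in U$ and $z+w\notin U$.
So $w$ is not a period of $U$, and therefore neither is $(m,n)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.27]
  \draw[black!30] (0,0) rectangle (24,8);
  \clip (0,0) rectangle (24,8);
  \foreach \a/\s in {0/0,1/0,2/1}{
    \foreach \b in {-1,0,1,2,3}{\tile{8*\a}{2*\b+\s}{brown!35}}}
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=0.27]
  \draw[black!30] (0,0) rectangle (24,8);
  \clip (0,0) rectangle (24,8);
  \foreach \b/\s in {0/0,1/0,2/1,3/0}{
    \foreach \a in {-1,0,1,2}{\tile{8*\a+4*\s+2}{2*\b}{yellow!40}}}
\end{tikzpicture}
\caption{The tiles anchored in $V$ (left) and in $H$ (right), in the same $24\times8$ region.
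A bar joins the two squares of each tile.
Each layer fills the gaps of the other.}
\label{figure:layers}
\end{figure}

\section{Clusters Whose Cardinality Is a Product of Two Primes}
\label{section:two primes}

The proof of Theorem~\ref{theorem:main} is complete, and we turn to the question of how small such a cluster can be.
From here on, $F$ and $T$ denote a general cluster and a tiling by it.

\subsection{Arithmetic preparation}

Laurent polynomials act on functions $g\colon\Z^d\to\C$ by $(\bx^vg)(z)=g(z-v)$.
We write $\Delta_h=\bx^h-1$ and $F(\bx^r)=\sum_{a\in F}\bx^{ra}$.
The tiling condition then reads $F(\bx)1_T=1$.
For a prime $\ell$, an \emph{$\ell$-gon} is a rotated copy of the set of all $\ell$-th roots of unity.
We quote two results.

\begin{theorem}[Dilation {\cite[Corollary~11]{horak_kim}, \cite[Theorem~1.2(i)]{ggrt}}]
\label{theorem:dilation}
If $T$ is an $F$-tiling and $r\ge1$ is coprime to $|F|$, then $F(\bx^r)1_T=1$.
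\end{theorem}

\begin{theorem}[Vanishing sums {\cite{de_bruijn}, \cite[Theorem~3.3]{lam_leung}}]
\label{theorem:vanishing}
Let $p\neq q$ be primes.
A finite multiset of $p^aq^b$-th roots of unity with sum zero is a disjoint union of $p$-gons and $q$-gons.
\end{theorem}

The next lemma is due to Szegedy \cite{szegedy}; the proof is the one in \cite{horak_kim,kari_szabados}.

\begin{lemma}[Prime cardinality]
\label{lemma:prime}
Suppose $A\oplus S=\Z^d$ with $|A|=p$ prime.
Then every element of $p(A-A)$ is a period of $S$.
If $d=1$ and $\gcd(A-A)=1$, then $S$ is a coset of $p\Z$.
\end{lemma}

\begin{proof}
Modulo $p$ we have $A(\bx^p)1_S\equiv A(\bx)^p1_S=p^{p-1}\equiv0$.
At $s+pa$, with $s\in S$ and $a\in A$, the left side equals $\sum_{a'\in A}1_S(s+pa-pa')$.
This number lies between $1$ and $p$, so it is $p$, which proves the first claim.
Under the further hypotheses $S$ is a union of cosets of $p\Z$, and it has density $1/p$.
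\end{proof}

\subsection{Two directions with vanishing sections}

The following lemma takes the place of \cite[Lemma~3.15]{khetan}.

\begin{lemma}[Vanishing sections]
\label{lemma:sections}
Suppose some $F$-tiling $T$ is not $1$-periodic.
Then there are two non-parallel primitive vectors $u$ with the following property.
For some root of unity $\omega$, whose order divides a power of $|F|$,
\begin{equation}
\label{equation:sections}
\sum_{k\,:\,z+ku\in F}\omega^k=0\qquad\text{for all }z\in\Z^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $f=1_T$ and $N=|F|$, so that $N\ge2$.
Translate $F$ so that $0\in F$.

\smallskip\noindent
\emph{A product of differences annihilates $f$} (compare \cite{kari_szabados,greenfeld_tao_structure}).
By Theorem~\ref{theorem:dilation}, $\sum_{a\in F}\bx^a(\bx^{Na})^kf=1$ for all $k\ge0$.
Combine these identities using the coefficients of $P(t)=\prod_{b\in F\setminus\{0\}}(\bx^{Nb}-t)$ to get
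\[
\sum_{a\in F}\bx^aP(\bx^{Na})f=P(1)\,1 .
\]
On the left only the term $a=0$ survives.
The right side is zero, because $P(1)=\prod_{b\ne0}\Delta_{Nb}$ annihilates constants.
Thus $P(1)f=0$.

\smallskip\noindent
\emph{A shortest such product.}
Choose nonzero $h_1,\dots,h_s$ with $\Delta_{h_1}\cdots\Delta_{h_s}f=0$ and $s$ least.
Since $f$ is not $1$-periodic, $s\ge2$.
In any shortest product no two of the vectors are parallel.
Indeed, if $h\neq0$ is a common multiple of $h_1$ and $h_2$, then $\Delta_h^2$ annihilates $\Delta_{h_3}\cdots\Delta_{h_s}f$.
That function is bounded and affine along each progression $z+\Z h$, so $\Delta_h$ already annihilates it, and the product can be shortened.

Now $g=\Delta_{h_2}\cdots\Delta_{h_s}f$ takes finitely many values and has period $h_1$.
It does not have two independent periods.
Otherwise a nonzero multiple of $h_2$ would be a period and could replace $h_1$, giving a shortest product with two parallel vectors.

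\smallskip\noindent
\emph{The direction of $h_1$ has the required property.}
Choose coordinates on $\Z^2$ with $h_1=(n,0)$, $n>0$, and let $u=(1,0)$.
Fourier expansion on $\Z/n\Z$ gives $g(i,j)=\sum_{\zeta^n=1}\zeta^{-i}g_\zeta(j)$, where each $g_\zeta$ takes finitely many values.
As $g$ has no nonzero vertical period, some $g_\zeta$ is not periodic.
Let $r$ be the largest divisor of $n$ coprime to $N$, and put $\omega=\zeta^r$; its order divides a power of $N$.
Theorem~\ref{theorem:dilation} and $s\ge2$ give $F(\bx^r)g=0$.
The $\zeta$-component of this equation is
\[
\sum_{b}\Bigl(\sum_{a\,:\,(a,b)\in F}\omega^a\Bigr)g_\zeta(j-rb)=0\qquad\text{for all }j\in\Z.
\]
A two-sided sequence that takes finitely many values and satisfies a nontrivial linear recurrence is periodic: a long block determines it in both directions, and some such block occurs twice.
So all the inner sums vanish, which is \eqref{equation:sections}.
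The same argument applies to $h_2$.
\end{proof}

\subsection{Product clusters and the proof}

The next statement extends \cite[Proposition~3.9]{khetan} to two different primes.

\begin{proposition}[Tilings by products]
\label{proposition:product}
Let $A,B\subseteq\Z$ have prime sizes $p,q$, with $\gcd(A-A)=\gcd(B-B)=1$.
Then every $(A\times B)$-tiling $T$ has period $(p,0)$ or $(0,q)$.
\end{proposition}

\begin{proof}
Each row of $T\oplus(\{0\}\times B)$ is an $A$-tiling of $\Z$, hence a coset of $p\Z$ by Lemma~\ref{lemma:prime}.
So $T$ is an $(A'\times B)$-tiling for every complete residue system $A'$ modulo $p$.
The same argument for the columns of $T\oplus(A'\times\{0\})$ shows that $T$ is an $(A'\times B')$-tiling for every complete residue system $B'$ modulo $q$.

If two anchors differed by $(d,e)$ with $p\nmid d$ and $q\nmid e$, we could choose $A'\supseteq\{0,d\}$ and $B'\supseteq\{0,e\}$, and their tiles would overlap.
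So any two points in the image of $T$ in $\Z/p\Z\times\Z/q\Z$ share a coordinate.
It follows that one of the two coordinates is constant on this image.
By symmetry, assume $T\subseteq(c+p\Z)\times\Z$.
Since $T$ is a $(\{0,\dots,p-1\}\times B)$-tiling, each nonempty column of $T$ is then a $B$-tiling of $\Z$, and so a coset of $q\Z$.
Hence $(0,q)$ is a period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:pq}]
Suppose some $F$-tiling is not $1$-periodic, and assume $0\in F$.
Let $u,u'$ be the vectors given by Lemma~\ref{lemma:sections}, and let $\omega$ be the root of unity for $u$.

We may assume that the order of $\omega$ is a power of a single prime $\ell\in\{p,q\}$.
This is automatic if $p=q$.
If $p\neq q$, apply Theorem~\ref{theorem:vanishing} to \eqref{equation:sections} on each line parallel to $u$.
This gives in total $\alpha$ $p$-gons and $\beta$ $q$-gons with $\alpha p+\beta q=pq$, which forces $\alpha=0$ or $\beta=0$.
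So only $\ell$-gons occur, for one prime $\ell$.
Raising to a power coprime to $\ell$ maps $\ell$-gons to $\ell$-gons, so we may replace $\omega$ by a power of it whose order is a power of $\ell$.

As $F$ is nonempty, $\omega\ne1$.
Its cyclotomic polynomial $\Phi$ therefore has $\Phi(1)=\ell$, and by \eqref{equation:sections} it divides each $\sum_{k:z+ku\in F}t^k$ in $\Z[t^{\pm1}]$.
Hence every line parallel to $u$ meets $F$ in a multiple of $\ell$ points, and $\Phi(\bx^u)$ divides $F(\bx)$ in the ring of integer Laurent polynomials.
In the same way $u'$ gives $\ell'$ and $\Phi'$.
The ring has unique factorization.
The elements $\Phi(\bx^u)$ and $\Phi'(\bx^{u'})$ are irreducible because $u,u'$ are primitive, and are not associates because $u,u'$ are not parallel.
So their product divides $F(\bx)$.
Evaluating at $\bx=(1,1)$ gives $\ell\ell'\mid pq$, and we may name the primes so that $\ell=p$ and $\ell'=q$.

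Thus $F$ meets at most $q$ lines parallel to $u$ and at most $p$ lines parallel to $u'$.
Having $pq$ points, it consists of all their intersections, as in \cite[Lemma~3.5]{khetan}.
That is, $F=Au+Bu'$ for sets $A,B\subseteq\R$ with $|A|=p$ and $|B|=q$.
Since $0\in F$, both sets contain $0$, and since $u,u'$ are primitive, both lie in $\Z$.
The group generated by $F-F$ has index $\gcd(A-A)\gcd(B-B)\,|\det(u,u')|$ in $\Z^2$, so full affine span makes all three factors equal to $1$.
Proposition~\ref{proposition:product}, applied in the basis $u,u'$, now shows that every $F$-tiling is $1$-periodic, a contradiction.
\end{proof}

\subsection{The threshold}

We can now list all the cardinalities for which a counterexample exists.

\begin{corollary}[Possible cardinalities]
For a positive integer $N$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some $N$-cell cluster of full affine span has a tiling with no $1$-periodic point in its orbit closure.
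\item[(b)] Some $N$-cell cluster of full affine span has a tiling that is not $1$-periodic.
\item[(c)] $N$ has at least three prime factors, counted with multiplicity.
\end{enumerate}
In particular, the least such $N$ is $8$.
\end{corollary}

\begin{proof}
Clearly (a) implies (b).
A single cell does not have full affine span, so (b) implies (c) by Lemma~\ref{lemma:prime} and Theorem~\ref{theorem:pq}.

Given (c), write $N=abc$ with $a,b,c\ge2$, and put
\begin{gather*}
F=\bigl(\{0,\dots,c-1\}+2c\{0,\dots,a-1\}\bigr)\times\{0,\dots,b-1\},\\
V=\{(2aci,\ bj+\nu(i)):i,j\in\Z\},\qquad
H=\{(2aci+2c\nu(j)+c,\ bj):i,j\in\Z\}.
\end{gather*}
This cluster has $N$ cells and full affine span, and $a=b=c=2$ is the example of \S\ref{section:counterexample}.
As in Step~1 there, $V$ tiles the columns congruent to $0,\dots,c-1$ modulo $2c$, and $H$ tiles the others.
For Step~2 with $m\ne0$, take $w=2abc(m,n)$, and let $C$ be the part of $V$ with $i\in2k+4k\Z$, where $k=bm$.
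For $m=0$, take $w=(0,bn)$, and let $C$ be the part of $H$ with $j\in2n+4n\Z$.
By \eqref{equation:nu}, $C$ is a coset of a finite-index subgroup.
Translation by $w$ preserves first coordinates modulo $2c$, so $C+w$ misses the other layer.
It also misses the layer containing $C$, because the phase drops by $1$, which is nonzero modulo $a$ and modulo $b$.
Step~3 is unchanged, and (a) follows.
\end{proof}

\end{document}
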